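# How strong can ensemble nonequivalence be? Sharp limits and a complete criterion for matrices with local constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under an extensive number of local constraints, the canonical and microcanonical entropies of a system can differ at leading order even without a phase transition. Zhang and Garlaschelli established this *strong* nonequivalence for $n\times m$ matrices with finite $m$ and given row sums, when the column sums are either unconstrained or all equal. Here we treat arbitrary row sums, column sums and shapes. For binary matrices we prove that the microcanonical entropy is always at least one quarter of the canonical one. The constant is optimal, and we find all cases of equality. It is attained by arbitrarily large square matrices, whereas for finite $m$ at most half of the entropy is asymptotically lost. We also bound the loss from below in terms of the shape alone, which proves the expected strong nonequivalence for unequal column sums. Finally, for both binary and weighted matrices, we determine the relative entropy within universal constant factors, with no additive error, from the canonical variances of the constraints. This gives a necessary and sufficient condition for strong nonequivalence.

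## I. Introduction

A constraint can be imposed on every configuration of a system, as in the microcanonical ensemble, or only on average, as in the canonical ensemble. The two descriptions are called equivalent when their relative entropy is subextensive [2]. In networks, equivalence fails when the degree of every node is constrained [3,4]. In the cases examined in those works, the relative entropy is still negligible compared with the entropy itself.

Zhang and Garlaschelli [1] showed that local constraints can have a much larger effect. They introduced the ratio $R_n$ of the relative entropy to the canonical entropy, and called nonequivalence *strong* when $R_n$ has a positive limit. For $n\times m$ matrices with finite $m$ and given row sums, they computed this limit and found it positive. For two-sided constraints they proved positivity when all column sums are equal, and conjectured it in general. In the regimes they examined with $m$ of order $n$, they found only weak nonequivalence.

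Three questions remain. Does strong nonequivalence survive for arbitrary margins? How large a fraction of the entropy can be lost? Which margins produce the strong form, and is finite $m$ needed?

General enumeration bounds do not settle these questions. The estimates of Barvinok [5], Gurvits [6] and Brändén, Leake and Pak [7] control the *difference* of the two entropies, with errors at least linear in the number of nontrivial constraints; see [8,9] for recent developments. In the strong regime such errors can exceed the whole entropy. The bound of Anari and Oveis Gharan [10] adapts better to the margins, but it gives zero entropy for the systems that turn out to be extremal. The closest *multiplicative* result is due to Anari, Oveis Gharan and Vinzant [11]. It gives a factor of two for the bases of one matroid, which covers one-sided binary constraints. For two matroids, and hence for two-sided constraints, their error is again additive.

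In this paper we answer the three questions. Our main result is the sharp bound $R_n\le 3/4$ for all binary margins. It follows from a counting inequality that extends $n!\ge n^{n/2}$ to arbitrary row and column sums. We complement it with lower bounds on $R_n$ and with a criterion for strong nonequivalence that uses only canonical quantities. The longer proofs are in the Appendices.

## II. General formalism

### A. Matrix ensembles

We consider $n\times m$ matrices $\mathbf G=(g_{ij})$ that are either *binary*, $g_{ij}\in\{0,1\}$, or *weighted*, $g_{ij}\in\{0,1,2,\dots\}$. A *line* is a row or a column. The row sums $r_i$ and column sums $c_j$ have prescribed integer values $r_i^*$ and $c_j^*$, realized by $\Omega\ge1$ matrices. Let $\mathcal P$ be the polytope of real matrices with these margins and with entries in $[0,1]$ (binary) or $[0,\infty)$ (weighted).

We write $H$ for Shannon entropy and $D$ for relative entropy, and set
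$$\eta(x)=x\ln x,\qquad h(x)=-\eta(x)-\eta(1-x),\qquad \psi(x)=\eta(1+x)-\eta(x).$$
Thus $h(x)$ is the entropy of a Bernoulli variable of mean $x$. The function $\psi(x)$ is the largest entropy of a non-negative integer variable of mean $x$, attained by the geometric law. It is increasing and concave.

### B. Hard and soft constraints

The microcanonical ensemble is uniform on the $\Omega$ realizations, so $S_{\rm mic}=\ln\Omega$. The canonical ensemble maximizes the entropy given the expected margins. Its entries are independent Bernoulli or geometric variables, and its mean $p^*$ is the maximizer in [1,5,12]
$$S_{\rm can}=\max_{p\in\mathcal P}\sum_{ij}h(p_{ij})\quad\text{(binary)},\qquad S_{\rm can}=\max_{p\in\mathcal P}\sum_{ij}\psi(p_{ij})\quad\text{(weighted)}.\tag{1}$$

### C. Frozen entries

Binary margins may force some entries [13]. Call an entry *free* if it lies in $(0,1)$ for some $p\in\mathcal P$. By convexity, every other entry is *frozen*, at $0$ or at $1$, throughout $\mathcal P$. Averaging gives a point $p^\circ\in\mathcal P$ whose free entries all lie in $(0,1)$.

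If three corners of a rectangle are free, so is the fourth: add a small $\pm\delta$ alternately to the four corners of $p^\circ$. Hence the free entries form rectangular *blocks*, no two of which share a line. Subtracting the frozen ones leaves each block with integer margins, so it has at least two rows and two columns. The polytope $\mathcal P$ is the product of the block polytopes, and both entropies are sums over blocks.

We call margins *irreducible* if all entries are free. The infinite slope of $h$ at $0$ and $1$ then forces $0<p^*_{ij}<1$, so that
$$p^*_{ij}=\frac1{1+e^{\alpha_i+\beta_j}}$$
with finite Lagrange multipliers. In the weighted case, the multipliers are finite once lines with zero sum are deleted.

### D. Ensemble (non)equivalence

Let $\mathcal E$ be the event that all margins take their prescribed values. Every matrix in $\mathcal E$ has canonical probability $e^{-S_{\rm can}}$. The relative entropy between the ensembles is therefore
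$$S_n=S_{\rm can}-S_{\rm mic}=-\ln P_{\rm can}(\mathcal E).\tag{2}$$
The ensembles are equivalent if $S_n=o(n)$. Following [1], when $S_{\rm can}>0$ we set
$$R_n=\frac{S_n}{S_{\rm can}},$$
and write $R_\infty$ for its limit when it exists. The strong form corresponds to $R_n$ staying bounded away from zero.

## III. Weak and strong ensemble nonequivalence

### A. Range of the relative entropy ratio

For an integer $\mu\ge2$, define
$$\rho(\mu)=1-\frac1\mu\log_2\binom{\mu}{\mu/2}>0,$$
using the Gamma function when $\mu$ is odd. For large $\mu$, $\rho(\mu)\sim(\log_2\mu)/(2\mu)$.

**Theorem 1.** *Let $n,m\ge2$, and take any realizable margins with $S_{\rm can}>0$. For binary matrices,*
$$\rho(\min\{n,m\})\le R_n\le\frac34,\tag{3}$$
*and $R_n=3/4$ if and only if every block is $2\times2$. For weighted matrices,*
$$R_n\ge\frac1n+\frac1m-\frac1{nm}.\tag{4}$$

The lower bounds are proved in Appendix B. They confirm the conjecture of [1]: for finite $m$, no choice of margins can make $R_n$ vanish. In particular, $S_n$ is extensive whenever $S_{\rm can}$ is.

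The upper bound rests on the following inequality, proved in Appendix A. Let $\Phi(p)=-\sum_{ij}\eta(p_{ij})$.

**Theorem 2.** *Let $p$ be any matrix with entries in $[0,1]$ and integer row and column sums. The number of binary matrices with the same margins satisfies*
$$\Omega\ge e^{\Phi(p)/2}=\prod_{ij}p_{ij}^{-p_{ij}/2}.\tag{5}$$

Exchanging zeros and ones preserves $\Omega$. Applying Eq. (5) to $p^*$ and to its entrywise complement $1-p^*$ gives
$$S_{\rm can}=\Phi(p^*)+\Phi(1-p^*)\le4S_{\rm mic},\tag{6}$$
which is $R_n\le3/4$. Thus the classical bound $\Omega\le e^{S_{\rm can}}$ [5] always has the converse $\Omega\ge e^{S_{\rm can}/4}$.

### B. A criterion for strong nonequivalence

Let $\mathbf\Sigma^*$ be the canonical covariance matrix of the constraints. Ref. [1] estimates $S_n$ by $\frac12\ln\det(2\pi\mathbf\Sigma^*)$. For two-sided constraints this determinant vanishes, because $\sum_ir_i=\sum_jc_j$.

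The natural regularization fails too. Take binary matrices with $m=2$, $r_i^*=1$ and $\vec c^{\,*}=(\epsilon n,(1-\epsilon)n)$. Then $S_{\rm can}=2nh(\epsilon)$ and $S_{\rm mic}\le nh(\epsilon)$, so $S_n\ge n\epsilon\ln(1/\epsilon)$. On the other hand,
$$\tfrac12\ln\det(\mathbf 1+2\pi\mathbf\Sigma^*)\le\pi\operatorname{tr}\mathbf\Sigma^*\le4\pi n\epsilon .$$
The ratio of the two quantities is unbounded as $\epsilon\to0$.

A quantity that always has the right order is
$$A_n=\sum_{i=1}^n\psi(\operatorname{Var}r_i)+\sum_{j=1}^m\psi(\operatorname{Var}c_j),\tag{7}$$
with variances taken in the canonical ensemble. A constraint of variance $x$ contributes about $\ln x$ when $x$ is large, as in the Gaussian estimate. It contributes about $x\ln(1/x)$ when $x$ is small.

**Theorem 3.** *For binary and weighted matrices of any shape, with any realizable margins,*
$$\frac1{36}A_n\le S_n\le\frac32A_n.\tag{8}$$
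*Consequently, along any sequence of margins, the ensembles are equivalent if and only if $A_n=o(n)$. Moreover, $\liminf R_n>0$ if and only if $\liminf A_n/S_{\rm can}>0$.*

The proof is in Appendix C. The weighted case follows quickly from [7]. The main work is the binary lower bound, where many constraints may have small variance.

### C. Binary matrices

#### 1. Finite number of columns

Appendix C also gives
$$R_n\le\frac12+\frac32\,\frac{\psi(S_{\rm can}/m)}{S_{\rm can}/m}.\tag{9}$$
Hence, for fixed $m$ and $S_{\rm can}\to\infty$, every limiting value satisfies
$$\rho(m)\le R_\infty\le\frac12.\tag{10}$$

The upper value is attained for every $m\ge2$: take the two-column example of Sec. III B and append columns of ones.

The lower value is attained for every even $m$. Take $r_i^*=m/2$ and $c_j^*=n/2$, with $n$ a multiple of $L=\binom m{m/2}$. Then $S_{\rm can}=nm\ln2$. The matrices that use each of the $L$ possible rows equally often already give $S_{\rm mic}\ge n\ln L-O(\ln n)$. So for even $m$, the homogeneous half-filled value found in [1] is the minimum over all margins.

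#### 2. Square matrices

Place square blocks with unit margins along the diagonal, with ones above them and zeros below them. The resulting margins freeze everything outside the blocks. To see this, let $I$ and $J$ be the rows and columns of any initial run of blocks. For $p\in\mathcal P$,
$$\sum_{i\in I}r_i^*-\sum_{j\in J}c_j^*=\sum_{I\times J^c}p_{ij}-\sum_{I^c\times J}p_{ij}.$$
The left side equals $|I||J^c|$, which forces all the entries on the right.

A block of size $L$ contributes $\ln L!$ to $S_{\rm mic}$ and $L^2h(1/L)$ to $S_{\rm can}$. Using only $2\times2$ blocks gives a half-filled $n\times n$ matrix with
$$S_{\rm mic}=\tfrac12n\ln2,\qquad S_{\rm can}=2n\ln2,\qquad R_n=\tfrac34.$$
The ratio for a single block tends to zero as $L\to\infty$. Mixing blocks of size $2$ with blocks of a large fixed size therefore realizes every value in $(0,3/4]$, with extensive $S_n$. One block of size $n$ gives the value $0$. Hence *the set of possible values of $R_\infty$ for square binary matrices is exactly $[0,3/4]$.*

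Frozen entries are not needed for strong nonequivalence. Take
$$\vec r^{\,*}=\vec c^{\,*}=(n-1,n-2,\dots,2,1,1).$$
We use the flow description of nearly triangular matrices from [14]. Put row $i$ at position $2(n-i)+1$ and column $j$ at position $2j$. View each entry as an arc from its earlier line to its later line.

Start from the matrix with $g_{ij}=1$ exactly when $i+j\le n$. Flipping a set of entries produces the required margins if and only if their arcs form a path from position $1$ to position $2n$. Every arc lies on some such path and none lies on all of them, so the margins are irreducible. The paths are the compositions of $2n-1$ into odd parts, so $\Omega$ is the Fibonacci number $F_{2n-1}$.

Now draw a random path with steps $1$ and $3$, taken with probabilities $3/4$ and $1/4$, finishing with unit steps. By the renewal theorem, arcs of these two lengths far from the ends are used with probabilities tending to $1/2$ and $1/6$. Inserting the mean of this random matrix into Eq. (1) gives
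$$\liminf_{n\to\infty}R_n\ge1-\frac{\ln[(1+\sqrt5)/2]}{\ln2+h(1/6)}>0.57 .$$
These square ensembles have finite Lagrange multipliers. By Eq. (10), they are more strongly nonequivalent than any binary family with fixed $m$ and diverging entropy.

### D. Weighted matrices

Equation (4) is sharp for every shape. Take $r_i^*=mz$ and $c_j^*=nz$, with integer $z\to\infty$. Then $S_{\rm can}=nm\,\psi(z)\sim nm\ln z$. Starting from the constant matrix $z$, add any integers in $[0,z/(nm)]$ to the entries outside the last row and column, and adjust those two lines. This gives $S_{\rm mic}\ge(n-1)(m-1)\ln z-O(1)$.

No upper bound below $1$ holds for weighted matrices. For $m=2$, $r_i^*=1$ and $\vec c^{\,*}=(\epsilon n,(1-\epsilon)n)$,
$$R_\infty=1-\frac{h(\epsilon)}{\psi(\epsilon)+\psi(1-\epsilon)},$$
which tends to $1$ as $\epsilon\to0$.

## IV. Discussion and conclusions

A finite number of columns is sufficient for strong nonequivalence, whatever the margins, but it is not necessary. The deciding quantity is $A_n/S_{\rm can}$, which can be evaluated without microcanonical calculations.

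The possible strength depends on the type of entries. Weighted ensembles can lose almost all of their entropy when the constraints are made hard. Binary ensembles retain at least a quarter of it.

The bound $3/4$ requires that no entries be forbidden in advance. If the allowed entries form a cycle of length $2L$ and all margins equal one, then $\Omega=2$ while $S_{\rm can}=2L\ln2$. We have not treated symmetric matrices. We do not claim that the constants in Eq. (8) are optimal, nor that $\rho(m)$ is optimal for odd $m$.

## Appendix A: The upper bound for binary matrices

### 1. Rounding one row

The following lemma is a special case of the matroid entropy inequality of [11]. We give a short proof by randomized pipage rounding [15].

**Lemma.** *Let $a\in[0,1]^J$ have integer sum, and let $T\subseteq J$. There is a random $\xi\in\{0,1\}^J$ with mean $a$, with the same sum as $a$, with at most $\lceil\sum_{j\in T}(1-a_j)\rceil$ zeros in $T$, and with*
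$$H(\xi)\ge\tfrac12\sum_jh(a_j).$$

*Proof.* We use induction on the number of fractional coordinates. If there are none, take $\xi=a$. Otherwise there are at least two. Choose two of them, $j$ and $j'$, both in $T$ or both outside $T$ if possible.

Move $a$ as far as the cube allows in each of the directions $\pm(e_j-e_{j'})$. The endpoints $a^\pm$ have fewer fractional coordinates. The ceiling in the statement does not increase: either the sum over $T$ is unchanged, or only one coordinate in $T$ was fractional.

Choose a random sign $\tau$ with $\mathbb Ea^\tau=a$, and round $a^\tau$ by induction. The mutual information satisfies
$$I(\xi;\tau)\ge\tfrac12\left[I(\xi_j;\tau)+I(\xi_{j'};\tau)\right]=\tfrac12\sum_l\left[h(a_l)-\mathbb Eh(a_l^\tau)\right].$$
Adding $H(\xi\mid\tau)\ge\frac12\mathbb E\sum_lh(a_l^\tau)$ completes the proof. ∎

### 2. Proof of Theorem 2

We use induction on $n$. Both $\ln\Omega$ and $\Phi$ add over blocks. If there are no blocks, as when $n=1$, both are zero. We may therefore assume that the margins are irreducible and that $p$ maximizes $\Phi$ on $\mathcal P$.

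The plan is to round the densest row at random, repair the other rows, and show that $\Phi$ drops on average by at most twice the entropy gained.

**Choice of the row.** Since $-\eta$ has infinite slope at zero, all $p_{ij}$ are positive. The Karush–Kuhn–Tucker conditions give $p_{ij}=\min\{1,x_iy_j\}$ with $x_i,y_j>0$. Let row $1$ have the largest $x_i$, and let $J=\{j:p_{1j}<1\}$. This set is nonempty by irreducibility, and $p_{ij}=x_iy_j$ for all $i$ and all $j\in J$. Put
$$s_i=\sum_{j\in J}p_{ij},\qquad s=s_1,\qquad M=\sum_{j\in J}c_j^*,\qquad N=M-s .$$
Here $s$, $M$ and $N$ are positive integers, $s_i\le s$, and $p_{ij}=s_ic_j^*/M$ for $j\in J$.

Write $a_j=p_{1j}$, and define the probability vector $w=(s_i/N)_{i\ge2}$. Below the first row, column $j\in J$ of $p$ equals $(c_j^*-a_j)w$.

Write $M=ks+\nu$ with integers $k\ge1$ and $1\le\nu\le s$. Since $a_j=sc_j^*/M<1$, we have $c_j^*\le k$ on $J$. Let $T=\{j\in J:c_j^*=k\}$. For $j\in T$ we have $1-a_j=\epsilon$, where $\epsilon=\nu/M$.

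Take $\xi$ from the Lemma, and let $\ell$ be its number of zeros in $T$. Since $|T|\epsilon\le\nu$,
$$0\le\ell\le\nu,\qquad\mathbb E\ell=|T|\epsilon.\tag{A1}$$

**The remaining rows.** Fix the first row to be $\xi$ on $J$ and $1$ elsewhere. Let $\Omega_\xi$ be the number of binary completions. We construct a fractional completion $p^\xi$ on rows $2,\dots,n$. It agrees with $p$ outside $J$, and its column $j\in J$ is $(c_j^*-\xi_j)w^{(j)}$. The probability vectors $w^{(j)}$ must satisfy
$$(c_j^*-\xi_j)w^{(j)}_i\le1,\qquad\sum_{j\in J}(c_j^*-\xi_j)w^{(j)}=Nw.\tag{A2}$$
These conditions give $p^\xi$ the required integer margins and entries in $[0,1]$.

Define
$$D_\xi=\sum_{j\in J}(c_j^*-\xi_j)D(w^{(j)}\|w),\qquad\delta_j=\mathbb E\eta(c_j^*-\xi_j)-\eta(c_j^*-a_j).$$
By Eq. (A2), the columns in $J$ contribute $NH(w)-\sum_j\eta(c_j^*-\xi_j)-D_\xi$ to $\Phi(p^\xi)$. Hence
$$\Phi(p)-\mathbb E\Phi(p^\xi)=\sum_{j\in J}\left[-\eta(a_j)+\delta_j\right]+\mathbb ED_\xi.\tag{A3}$$

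We will choose the $w^{(j)}$ so that
$$\sum_{j\in J}\delta_j+\mathbb ED_\xi\le-\sum_{j\in J}\eta(1-a_j).\tag{A4}$$
The right side of Eq. (A3) is then at most $\sum_jh(a_j)$. Gibbs' inequality, the Lemma and the induction hypothesis give
$$\ln\Omega\ge H(\xi)+\mathbb E\ln\Omega_\xi\ge\tfrac12\sum_jh(a_j)+\tfrac12\mathbb E\Phi(p^\xi)\ge\tfrac12\Phi(p),$$
as required.

It remains to prove Eq. (A4). The function $c\mapsto\mathbb E\eta(c-\xi_j)-\eta(c-a_j)$ has derivative $\mathbb E\ln(c-\xi_j)-\ln(c-a_j)<0$ for $c>1$. Comparing with $c=1$ gives
$$\delta_j\le-\eta(1-a_j),\quad\text{with equality only if }c_j^*=1.\tag{A5}$$

**Case 1: $k=1$ or $\nu=s$.** Take all $w^{(j)}=w$. Then $kw_i\le1$: this is clear if $k=1$, and if $\nu=s$ it follows from $N=ks$. So Eq. (A2) holds and $D_\xi=0$. Equation (A4) follows from Eq. (A5).

**Case 2: $k\ge2$ and $\nu<s$.** Put $\theta=\nu/s\in(0,1)$ and $z_i=s_i/s\in[0,1]$ for $i\ge2$. Then $\sum_iz_i=k-1+\theta$. We claim that
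$$\sum_i\min\left\{\frac{z_i}\theta,\frac{1-z_i}{1-\theta}\right\}\ge1.$$
If at most $k-1$ of the $z_i$ exceed $\theta$, the others sum to at least $\theta$. If at least $k$ exceed $\theta$, their values of $1-z_i$ sum to at least $1-\theta$. This proves the claim.

There is therefore a probability vector $d$ with $\theta d\le z$ and $z+(1-\theta)d\le1$ entrywise. Define further probability vectors
$$b=\frac{z-\theta d}{k-1},\qquad w(t)=(1-t)b+td\quad(0\le t\le1).$$
We have $w=w(\omega)$ with $\omega=\nu/N$. Since $(k-1)b+d\le1$,
$$kw(1/k)\le1,\qquad(k-1)w(t)\le1\quad(0\le t\le1).$$

Assign $w(1/k)$ to the $\ell$ columns with $c_j^*-\xi_j=k$. Assign $w(\omega_\ell)$ to all other columns of $J$, where
$$\omega_\ell=\frac{\nu-\ell}{N-k\ell}.$$
By Eq. (A1) and $N-k\nu=(k-1)(s-\nu)>0$, we have $0\le\omega_\ell\le1/k$. The first condition in Eq. (A2) follows from the bounds just shown. The second follows because $w(t)$ is affine in $t$ and $k\ell\cdot\frac1k+(N-k\ell)\omega_\ell=N\omega$.

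Let $D_2$ be the relative entropy between Bernoulli laws. The data-processing inequality gives $D(w(t)\|w)\le D_2(t\|\omega)$, so
$$D_\xi\le\Delta(\ell)\equiv k\ell\,D_2(1/k\,\|\,\omega)+(N-k\ell)\,D_2(\omega_\ell\,\|\,\omega).$$
The function $\Delta$ is convex on the real interval $[0,\nu]$. Its first term is linear, and its second is the perspective of a convex function. Also $\Delta(0)=0$ and $\Delta(\nu)=Nh(\omega)-k\nu h(1/k)$. Therefore
$$\mathbb ED_\xi\le|T|\epsilon\,\Gamma,\qquad\Gamma=\frac{h(\omega)}\omega-kh(1/k).\tag{A6}$$

For $j\in T$, we use the identities
$$\delta_j=\epsilon\eta(k)+(1-\epsilon)\eta(k-1)-\eta(k-1+\epsilon),$$
$$kh(1/k)=\eta(k)-\eta(k-1),\qquad\omega=\frac{k\epsilon}{k-1+\epsilon},$$
$$\epsilon\frac{h(\omega)}\omega=\frac1k\left[\eta(k-1+\epsilon)-\eta(k\epsilon)-\eta\big((k-1)(1-\epsilon)\big)\right].$$
Together they give
$$\delta_j+\epsilon\Gamma=\left[\eta(k-1)-\frac{k-1}k\eta(k-1+\epsilon)-\frac1k\eta\big((k-1)(1-\epsilon)\big)\right]-\epsilon\ln(k\epsilon).$$
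The last two arguments of $\eta$ have weighted mean $k-1$, so the bracket is non-positive by convexity. Hence
$$\delta_j+\epsilon\Gamma\le-\eta(\epsilon)=-\eta(1-a_j).$$
Combining this with Eq. (A6), and with Eq. (A5) for $j\notin T$, proves Eq. (A4). ∎

### 3. The case of equality

A $2\times2$ block has $S_{\rm mic}=\ln2$ and $S_{\rm can}=4\ln2$. Conversely, equality in Eq. (6) requires equality in each block, so assume the margins are irreducible.

Both $p^*$ and $1-p^*$ then attain equality in Eq. (5), so they maximize $\Phi$ on their polytopes. Their entries lie in $(0,1)$, so both have rank one. Writing $p^*_{ij}=x_iy_j$, the $2\times2$ minors of $1-p^*$ are $-(x_i-x_{i'})(y_j-y_{j'})$. Thus $x$ or $y$ is constant, and after transposing if necessary, $p^*_{ij}=c_j^*/n$.

In the proof above, $J$ now contains every column and $M=ns$, so Case 1 applies. Equality in Eq. (A5) forces $c_j^*=1$. The same argument for $1-p^*$ forces $n-c_j^*=1$. Hence $n=2$, $S_{\rm can}=2m\ln2$, and $\Omega=\binom m{m/2}$ with $m$ even. This equals $2^{m/2}$ only for $m=2$. ∎

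## Appendix B: Lower bounds on the ratio

Let $\bar g\in\mathcal P$ be the microcanonical mean of $\mathbf G$.

### 1. Binary matrices

Put $\kappa=1-\rho(m)$. We use the sharp Hausdorff–Young inequality on $\{0,1\}$ of Crmarić, Kovač and Shiraki [16, Theorem 1]; the case of even $m$ is due to Kovač [17]. For $m\ge2$ and $a,b\ge0$, it states that
$$\left(\int_0^1|a+be^{2\pi{\rm i}t}|^m\,dt\right)^{1/m}\le\left(a^{1/\kappa}+b^{1/\kappa}\right)^\kappa .$$

Fix a row $i$, and set $f_j(1)=\bar g_{ij}^{\,\kappa}$ and $f_j(0)=(1-\bar g_{ij})^\kappa$. Fourier inversion and Hölder's inequality give
$$\sum_{\substack{x\in\{0,1\}^m\\ \sum_jx_j=r_i^*}}\prod_jf_j(x_j)\le\int_0^1\prod_j\left|f_j(0)+f_j(1)e^{2\pi{\rm i}t}\right|dt\le1.$$
By Gibbs' inequality, the microcanonical entropy of row $i$ is at most $\kappa\sum_jh(\bar g_{ij})$. Subadditivity and Eq. (1) give $S_{\rm mic}\le\kappa S_{\rm can}$, that is, $R_n\ge\rho(m)$. Transposition gives $R_n\ge\rho(n)$. ∎

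### 2. Weighted matrices

The entries outside any one row $i_0$ and column $j_0$ determine the matrix. Thus
$$S_{\rm mic}\le\sum_{i\ne i_0,\;j\ne j_0}\psi(\bar g_{ij}).$$
Averaging over $(i_0,j_0)$ and using Eq. (1) gives $S_{\rm mic}\le(1-1/n)(1-1/m)S_{\rm can}$, which is Eq. (4). ∎

## Appendix C: Relative entropy and the variances of the constraints

Probabilities and variances in this Appendix are canonical. We write $p=p^*$ and $\sigma_i^2=\operatorname{Var}r_i$. Since $S_n$ and $A_n$ add over blocks, we take binary margins to be irreducible and weighted margins to be positive.

### 1. Binary matrices: upper bound

We use the following result of Anari and Oveis Gharan [10, Theorem 1.1]. Let $f$ and $f'$ be multilinear real stable polynomials with non-negative coefficients $f_S$ and $f'_S$. For any vector $p$ with entries in $[0,1]$,
$$\sum_Sf_Sf'_S\ge e^{-\sum_eh(p_e)}\,\inf_{y>0}\frac{f(y)}{y^p}\,\inf_{y>0}\frac{f'(y)}{y^p},\qquad y^p=\prod_ey_e^{p_e}.$$

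Take $f=\prod_ie_{r_i^*}(y_{i1},\dots,y_{im})$ and $f'=\prod_je_{c_j^*}(y_{1j},\dots,y_{nj})$, where $e_k$ is the elementary symmetric polynomial. These polynomials are real stable, and the left side equals $\Omega$. Thus
$$S_{\rm mic}\ge-S_{\rm can}+\sum_{\text{lines}}K,\qquad K=\inf_{y>0}\Big[\ln e_r(y)-\sum_ep_e\ln y_e\Big],\tag{C1}$$
where $r$ is the prescribed sum of the line and $e$ runs over its entries.

Let $X$ be a canonical line, with sum $Z$ of mean $r$ and variance $\sigma^2$. Gibbs' inequality gives
$$H(X\mid Z=k)+\mathbb E\Big[\sum_eX_e\ln y_e\,\Big|\,Z=k\Big]\le\ln e_k(y).$$
By Newton's inequalities, $\ln e_k(y)$ is concave in $k$. Averaging over $k$ therefore yields
$$K\ge H(X\mid Z)=\sum_eh(p_e)-H(Z).$$

Because $Z-r$ is an integer, $\mathbb E|Z-r|\le\sigma^2$ and $P(Z\ne r)\le\min\{1,\sigma^2\}$. Encoding its modulus and its sign separately,
$$H(Z)\le\psi(\sigma^2)+\min\{1,\sigma^2\}\ln2\le\tfrac32\psi(\sigma^2).$$
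The last step uses the concavity and monotonicity of $\psi$, with $\psi(1)=2\ln2$. Each entry lies in two lines, so Eq. (C1) gives $S_n\le\frac32A_n$.

The Lemma and Gibbs' inequality also give $K\ge\frac12\sum_eh(p_e)$. Using this bound for the rows and the previous one for the columns,
$$S_n\le\tfrac12S_{\rm can}+\tfrac32\sum_j\psi(\operatorname{Var}c_j).$$
Since $\sum_j\operatorname{Var}c_j=\sum_{ij}p_{ij}(1-p_{ij})\le S_{\rm can}$, concavity of $\psi$ gives Eq. (9). ∎

### 2. Binary matrices: lower bound

We prove that $\sum_i\psi(\sigma_i^2)\le18S_n$. Adding the transposed inequality then gives $A_n\le36S_n$.

**Step 1: the rows separately.** The characteristic function of $r_i$ has modulus at most
$$e^{-\sigma_i^2(1-\cos t)}\le\frac1{1+\sigma_i^2(1-\cos t)}.$$
Integration over a period gives $P(r_i=r_i^*)\le(1+2\sigma_i^2)^{-1/2}$. The rows are independent, so Eq. (2) implies
$$\sum_iL_i\le S_n,\qquad L_i\equiv\tfrac12\ln(1+2\sigma_i^2).\tag{C2}$$
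For small variances this misses a logarithm, which we recover from the column constraints.

**Step 2: gaps between the multipliers.** Order the columns so that $\beta_1\le\dots\le\beta_m$. For $1\le k<m$, put
$$U_k=\sum_{j\le k}e^{\beta_j},\qquad V_k=\sum_{j>k}e^{-\beta_j},\qquad\gamma_k=\sqrt{U_kV_k}.$$
Call $k$ a *gap* if $\gamma_k\le1/5$. Since $V_kU_{k'}\ge1$ whenever $k<k'$,
$$U_{k_1}V_{k_s}\le\prod_{l=1}^s\gamma_{k_l}^2\qquad(k_1<\dots<k_s).\tag{C3}$$

The quantities $u_{ik}=\sum_{j\le k}(1-p_{ij})$ and $v_{ik}=\sum_{j>k}p_{ij}$ satisfy
$$u_{ik}\le e^{\alpha_i}U_k,\qquad v_{ik}\le e^{-\alpha_i}V_k,\qquad v_{ik}-u_{ik}=r_i^*-k.\tag{C4}$$

When discussing row $i$, write $r=r_i^*$ and $\epsilon_i=u_{ir}=v_{ir}$. Since $p_{ij}$ is non-increasing in $j$,
$$\epsilon_i\le(p_{ir}+1-p_{i,r+1})\,\epsilon_i\le\sigma_i^2\le2\epsilon_i .$$
Equation (C4) gives $\epsilon_i\le\gamma_r$. If $\epsilon_i<1$, then both $e^{\alpha_i}U_r=\sum_{j\le r}(1-p_{ij})/p_{ij}$ and $e^{-\alpha_i}V_r=\sum_{j>r}p_{ij}/(1-p_{ij})$ are at most $\epsilon_i/(1-\epsilon_i)$. In that case $\gamma_r\le\epsilon_i/(1-\epsilon_i)$.

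Call the row *quiet* if $r$ is a gap, and *active* otherwise. We have shown that
$$\text{quiet: }\ \epsilon_i\le\tfrac15,\ \ \gamma_r\le\tfrac54\epsilon_i;\qquad\text{active: }\ \epsilon_i>\tfrac16,\ \ L_i>\tfrac12\ln\tfrac43>\tfrac17.\tag{C5}$$

**Step 3: an exponential tilt.** Let $\lambda_k=\ln(1/\gamma_k)$ if $k$ is a gap, and $\lambda_k=0$ otherwise. Put $\Lambda_j=\sum_{k<j}\lambda_k$ and
$$Y_i=\sum_{j>r}(\Lambda_j-\Lambda_r)g_{ij}+\sum_{j\le r}(\Lambda_r-\Lambda_j)(1-g_{ij}).$$
All its coefficients are non-negative, and $\mathbb EY_i\ge\lambda_r\epsilon_i$.

Up to a constant, $\sum_iY_i$ equals $\sum_j\Lambda_jc_j-\sum_i\Lambda_{r_i^*}r_i$. On $\mathcal E$ it therefore equals its mean. Consequently
$$e^{-S_n}\le\exp\Big(-\sum_i\lambda_{r_i^*}\epsilon_i\Big)\prod_iE_i,\qquad E_i=\mathbb E\big[e^{Y_i}\mathbf 1\{r_i=r_i^*\}\big].\tag{C6}$$

*Active rows have $E_i\le e^{1/2}$.* Let $k_1<k_2<\cdots$ be the gaps larger than $r$. Equation (C4) gives $e^{\alpha_i}U_{k_1}\ge u_{ik_1}\ge1$. With Eq. (C3), this yields
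$$v_{ik_s}\le U_{k_1}V_{k_s}\le\prod_{l\le s}\gamma_{k_l}^2 .$$
A column $j$ beyond exactly $s$ of these gaps has $e^{\Lambda_j-\Lambda_r}=\prod_{l\le s}\gamma_{k_l}^{-1}$. Hence
$$\sum_{j>r}p_{ij}\left(e^{\Lambda_j-\Lambda_r}-1\right)\le\sum_{s\ge1}5^{-s}=\tfrac14 .$$
Exchanging $u$ with $v$ and using the gaps smaller than $r$ gives the same bound for $\sum_{j\le r}(1-p_{ij})(e^{\Lambda_r-\Lambda_j}-1)$. Independence of the entries and $1+x\le e^x$ give $\mathbb Ee^{Y_i}\le e^{1/2}$.

*Quiet rows have $E_i\le1$.* The row with ones exactly in the first $r$ columns has probability at most $e^{-2\epsilon_i}$. Every row of sum $r$ arises from it by removing $s$ ones and inserting $s$ others, for some $s\ge0$. Summing over these choices,
$$E_i\le e^{-2\epsilon_i}\sum_{s\ge0}\frac{W^s}{(s!)^2}\le e^{W-2\epsilon_i},\qquad W=\sum_{j\le r<j'}e^{\beta_j-\beta_{j'}+\Lambda_{j'}-\Lambda_j}.$$
Group the pairs $(j,j')$ according to the gaps $k_1<\dots<k_s$ lying in $[j,j')$. These form a consecutive run of gaps containing $r$. By Eq. (C3), the group contributes at most $\prod_l\gamma_{k_l}$. Summing over the number of gaps on each side of $r$, and using Eq. (C5),
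$$W\le\frac{\gamma_r}{(1-1/5)^2}\le\frac{125}{64}\epsilon_i<2\epsilon_i .$$

If $n_a$ is the number of active rows, Eq. (C6) now gives
$$\sum_{\rm quiet}\lambda_{r_i^*}\epsilon_i\le S_n+\tfrac12n_a.\tag{C7}$$

**Step 4: summation.** For an active row, $\psi(x)\le1+\ln(1+x)$ gives $\psi(\sigma_i^2)\le1+2L_i$. For a quiet row, $\gamma_r\le2\epsilon_i\le2/5$ and $\epsilon_i\le\sigma_i^2$ give
$$\psi(\sigma_i^2)\le\psi(2\epsilon_i)=2\epsilon_i\ln\frac1{2\epsilon_i}+(1+2\epsilon_i)\ln(1+2\epsilon_i)\le2\lambda_r\epsilon_i+3L_i .$$
By Eq. (C5), $n_a\le7\sum_{\rm active}L_i$. Equations (C7) and (C2) therefore yield
$$\sum_i\psi(\sigma_i^2)\le2S_n+2n_a+2\sum_{\rm active}L_i+3\sum_{\rm quiet}L_i\le2S_n+16\sum_iL_i\le18S_n .\qquad∎$$

### 3. Weighted matrices

Brändén, Leake and Pak [7, Theorem 2.1] bound $\Omega$ below by the capacity, which equals $e^{S_{\rm can}}$, times a factor $a^a/(a+1)^{a+1}=e^{-\psi(a)}$ for each margin $a$ except one. Hence
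$$S_n\le\sum_i\psi(r_i^*)+\sum_j\psi(c_j^*).$$
A geometric variable has variance at least equal to its mean, so the right side is at most $A_n$.

For the lower bound, a geometric variable of variance $v$ has a characteristic function with squared modulus $[1+2v(1-\cos t)]^{-1}$. The squared modulus for $r_i$ is therefore at most $[1+2\sigma_i^2(1-\cos t)]^{-1}$. Fourier inversion and the Cauchy–Schwarz inequality give
$$P(r_i=r_i^*)\le(1+4\sigma_i^2)^{-1/4}.$$
Here $\sigma_i^2\ge r_i^*\ge1$, and $e^{\psi(x)}=x(1+1/x)^{x+1}\le4x$ for $x\ge1$. Independence of the rows gives $\sum_i\psi(\sigma_i^2)\le4S_n$. Adding the transposed inequality gives $A_n\le8S_n$, which completes the proof of Theorem 3. ∎
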